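\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Absence of Revivals for a Schr\"odinger Cat Superposition of Displaced Equilibrium States in an Anharmonic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford and O'Connell showed that two displaced copies of the thermal state of an oscillator periodically interfere with full contrast. We prove that, among smooth confining potentials in one dimension, only the harmonic one has this property. For every other, at any nonzero temperature, the attenuation coefficient stays bounded away from unity for all times. If the potential is analytic, the supremum of the coefficient over all times tends to zero in the classical limit. Thus the suppression of fringes without dissipation is the rule for bound motion, and the oscillator is the sole exception.
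\end{abstract}
\maketitle

Thermal motion alone can wash out the fringes of a free particle prepared in a Schr\"odinger cat state \cite{free}. Ford and O'Connell \cite{source} asked how general this ``decoherence without dissipation'' is, and tested it on two copies of the equilibrium state of an oscillator placed a distance $d$ apart. They obtained the attenuation coefficient
\begin{equation}
a(t)=\exp\left\{-\frac{m\omega d^{2}\cos^{2}\omega t}{2\hbar\sinh(\hbar\omega/k_BT)}\right\},
\label{osc}
\end{equation}
which returns to unity twice in each period. O'Connell later suggested that such revivals are common to systems without dissipation, the free particle being the only exception \cite{review}, and Steuernagel used harmonic revivals to argue against the effect altogether \cite{steuer}. The oscillator has also been solved in a linear heat bath \cite{bath}, and such thermal cats have been prepared in a microwave cavity \cite{hot}. For anharmonic potentials there are perturbative treatments of trapped interferometers \cite{traps} and a semiclassical theory of the first fringes formed by a nearly pure state \cite{riera}. We know of no result covering all times, and early dephasing does not settle the matter, since bound quantum motion is recurrent. Here we answer the question of \cite{source} for all times and show that the suggestion of \cite{review} fails. The results are (\ref{first}) and (\ref{second}) below.

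Let $H=p^2/2m+V(q)$ and $\beta=1/k_BT$, with $0<T<\infty$. We take $V\ge0$ to be smooth and \emph{confining}, meaning that $V\to\infty$ as $|q|\to\infty$ and $Z_0=\int e^{-\beta H(q,p)}dq\,dp<\infty$. Then $H$ is essentially self-adjoint on $C_c^\infty$, its spectrum is discrete, and the Golden--Thompson inequality \cite{ineq} gives $Z=\Tr e^{-\beta H}\le Z_0/2\pi\hbar$. The equilibrium state is $\rho=e^{-\beta H}/Z=\sum_n\lambda_n|\psi_n\rangle\langle\psi_n|$, with all $\lambda_n>0$.

With $D_\pm=e^{\mp ipd/2\hbar}$ and $d>0$, the cat state is $A_0(D_++D_-)\rho(D_++D_-)^\dagger$, where $A_0$ normalizes it. Put $U=e^{-iHt/\hbar}$ and $\psi_n^\pm=UD_\pm\psi_n$. The coordinate probability is
\begin{equation}
P^{(2)}(q,t)=A_0\{P_++P_-+2\operatorname{Re}I\},\qquad
P_\pm=\sum_n\lambda_n|\psi_n^\pm|^2,\qquad
I=\sum_n\lambda_n\psi_n^+\overline{\psi_n^-}.
\end{equation}
The coefficient used in \cite{source} is $|I|/\sqrt{P_+P_-}$, which is at most unity by Schwarz's inequality. In general this ratio depends on $q$, so we average it over the overlap of the two components:
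\begin{equation}
a(t)=\frac{\int|I|\,dq}{\int\sqrt{P_+P_-}\,dq}.
\label{def}
\end{equation}
For the oscillator the ratio is independent of $q$, and (\ref{def}) is exactly (\ref{osc}). The mass enters only through $\hbar/\sqrt m$, so we set $m=1$.

We first ask when full contrast can be approached. Suppose that $a(t_j)\to1$. Along a subsequence all the eigenvalues of $U(t_j)$ converge, so $U(t_j)$ converges strongly to a unitary function of $H$, which we again call $U$. The operators whose diagonals are $P_\pm$ and $I$ converge in trace norm, so these functions converge in $L^1$. In the limit, therefore, $|I|=\sqrt{P_+P_-}$ almost everywhere.

The $\psi_n^-$ form a basis, so $P_->0$ almost everywhere. Equality in Schwarz's inequality then gives $\psi_n^+=c(q)\psi_n^-$, with one function $c$ for all $n$. Hence
\begin{equation}
Ue^{-ipd/\hbar}U^\dagger=c(q),\qquad |c|=1.
\end{equation}
We work on $\mathcal D=UC_c^\infty$, which is invariant under $H$ and $c^{\pm1}$. Its elements lie in the domain of every power of $H$ and are therefore smooth. They have no common zero, since $\mathcal D$ is a core for $H$. It follows that $c$ is smooth, and $c^{-1}pc=p+g(q)$ with $g$ real and smooth.

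On $\mathcal D$ we have $c^{\mp1}Hc^{\pm1}-H=U\{V(q\pm d)-V(q)\}U^\dagger$. The sum and difference of these two relations are
\begin{align}
g^2&=UV_eU^\dagger, & V_e&=V(q+d)+V(q-d)-2V(q),\\
\tfrac12(gp+pg)&=UV_oU^\dagger, & V_o&=\tfrac12\{V(q+d)-V(q-d)\}.
\end{align}
The operators $V_e$ and $V_o$ commute, so $0=[\tfrac12(gp+pg),g^2]=-2i\hbar g^2g'$, and $g$ is constant. If $g$ were zero, $V$ would be periodic and could not confine. Thus $p=UV_oU^\dagger/g$.

Now $[V_o,[V_o,[V_o,H]]]=0$, as for any smooth function of $q$. Conjugating with $U$ gives $[p,[p,[p,H]]]=0$, that is, $V'''=0$. Together with (\ref{osc}), this proves that \emph{for every smooth confining $V$ and all $T,d,\hbar>0$,}
\begin{equation}
\sup_t a(t)=1\quad\text{if and only if $V$ is quadratic.}
\label{first}
\end{equation}

We now assume that $V$ is real analytic and not quadratic, and let $\hbar\to0$ with $V$, $T$ and $d$ fixed. We shall bound the denominator of (\ref{def}) from below and bound its numerator by a correlation function. We then find the limit of that function along an arbitrary sequence of times, and show by classical mechanics that the resulting bound vanishes. Limiting measures at long times are a familiar tool \cite{macia}. Our factorization argument adapts the compensated compactness of Murat and Tartar \cite{murat}, and the final reduction to an equation for measurable functions is in the spirit of Christ's work on trilinear oscillatory integrals \cite{christ}.

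Write $z=(q,p)$, $z_\pm=(q\pm d/2,p)$ and
\begin{equation}
H_\pm=D_\pm^\dagger HD_\pm=\tfrac12p^2+V(q\pm d/2),\qquad \Delta(q)=H_+-H_-.
\end{equation}
Since $V$ confines, $\Delta$ is not constant, so $\Delta'$ has only isolated zeros. Put $\tr=2\pi\hbar\Tr$, $\|A\|_1=\tr|A|$ and $\|A\|_2^2=\tr A^\dagger A$. Then $\|A\|_2$ is the $L^2$ norm of the Weyl symbol of $A$, which is $2\pi\hbar$ times its Wigner function.

Let $|z\rangle$ be a normalized wave packet of width $\sqrt\hbar$ centered at $z$, with a fixed real, even profile in $C_c^\infty$. For $f\in C_c^\infty(\mathbb R^2)$ put $\hat f=\int f(z)|z\rangle\langle z|\,dz/2\pi\hbar$, so that $\|\hat f\|\le\sup|f|$ and $\|\hat f\|_1\le\int|f|$. We use the standard symbol calculus \cite{calc}. With errors $O(\hbar)$ in both $\|\cdot\|_1$ and $\|\cdot\|_2$, the operator $\hat f$ has Weyl symbol $f$, products correspond to products of symbols, and $(i/\hbar)[H,\hat f]$ corresponds to $\{f,H\}$. The growth of $V$ plays no role here, because the kernel of $\hat f$ has compact support. Below, $C$ denotes constants independent of $\hbar$ and $t$.

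For the denominator, let $\rho_\pm=UD_\pm\rho D_\pm^\dagger U^\dagger$. Apply Schwarz's inequality in one variable to the kernels of $\rho_\pm^{1/2}$, and then the Golden--Thompson inequality. This gives
\begin{equation}
\int\sqrt{P_+P_-}\,dq\ \ge\ \Tr\rho_+^{1/2}\rho_-^{1/2}
\ \ge\ \frac{\Tr e^{-\beta\bar H}}{Z}
\ \ge\ \frac1{Z_0}\int_{|z|\le1}e^{-\beta\langle z|\bar H|z\rangle}dz,
\label{denom}
\end{equation}
where $\bar H=(H_++H_-)/2$ and the last step is Jensen's inequality. The right side does not depend on $t$ and has a positive limit as $\hbar\to0$.

It therefore suffices to show that every sequence $\hbar\to0$, with arbitrary times $t_\hbar$, has a subsequence on which $\int|I|\,dq\to0$. Choosing a suitable function $h(q)$ of unit modulus, which depends on $\hbar$, we have
\begin{equation}
\int|I|\,dq=\Tr\rho X,\qquad X=D_-^\dagger U^\dagger h(q)UD_+,\qquad\|X\|=1.
\end{equation}

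We next localize $\rho$ in phase space. Let $\rho_0=e^{-\beta H(z)}/Z_0$, let $f\in C_c^\infty$ be a probability density, and put $\sigma=2\pi\hbar\hat f$. Pinsker's inequality, the Berezin--Lieb bound $\Tr\sigma\ln\sigma\le\int f\ln(2\pi\hbar f)$ \cite{ineq}, and the bound on $Z$ give
\begin{equation}
\tfrac12(\Tr|\sigma-\rho|)^2\le\Tr\sigma(\ln\sigma-\ln\rho)\le\int f\ln(f/\rho_0)\,dz+O(\hbar).
\end{equation}
The last integral is as small as we please if $f$ is a normalized smooth truncation of $\rho_0$.

In turn, $f$ can be approximated in $L^1$ by finite linear combinations of functions $\gamma=\theta(q)^3\kappa(p)^2$. Here $\theta$ and $\kappa$ are real, smooth and supported in compact intervals $J$ and $J'$, with $\Delta'\ne0$ on $J$ and $0\notin J'$. Up to $O(\hbar)$, $\hat\gamma$ equals the operator product
\begin{equation}
\Gamma=LN,\qquad L=\theta\kappa\theta,\qquad N=\kappa\theta.
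\end{equation}
Hence we need only find one subsequence on which $\tr\Gamma X\to0$ for every such $\Gamma$.

To eliminate the unknown function $h$, put $e_\pm(k)=D_\pm^\dagger U^\dagger e^{ikq}UD_\pm$. Since $h$ commutes with $e^{ikq}$, we have $X=e_-(k)^\dagger Xe_+(k)$. Therefore, for any $K>0$,
\begin{equation}
|\tr\Gamma X|=|\tr M_KX|\le\|M_K\|_1,\qquad M_K=\frac1K\int_0^Ke_+(k)\Gamma e_-(k)^\dagger dk.
\end{equation}
Let $\Pi$ project on $H_+\le\Lambda$, so that $\|\Pi\|_2^2\le e^{\beta\Lambda}Z_0$. We have $e_+^\dagger H_+e_+\le2H_++\hbar^2k^2$, while $\|H_+^{1/2}L\|_2$ and $\|N\|_2$ are bounded. Estimating $\Pi M_K$ and $(1-\Pi)M_K$ separately by Schwarz's inequality, we obtain
\begin{equation}
\limsup_{\hbar\to0}|\tr\Gamma X|\le(e^{\beta\Lambda}Z_0)^{1/2}\limsup_{\hbar\to0}\|M_K\|_2+C\Lambda^{-1/2},
\label{reduce}
\end{equation}
with $C$ independent of $K$ and $\Lambda$. Moreover,
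\begin{equation}
\|M_K\|_2^2=\frac1{K^2}\int_0^K\!\!\int_0^KF(k-k')\,dk\,dk',\qquad F(k)=\tr AB^\dagger,
\label{corr}
\end{equation}
where $A=Le_+(k)L$ and $B=Ne_-(k)N^\dagger$. The out-of-time-order correlation function $F$ is bounded by $\|\Gamma\|_2^2$.

The times $t_\hbar$ may be arbitrarily long, so $U$ cannot be replaced by the classical flow $\Phi_s$ of $H$. Instead we pass to a subsequence on which the measures
\begin{equation}
d\mu^\hbar=\frac{|\langle w|U|z\rangle|^2}{2\pi\hbar}\,dz\,dw,\qquad
\int f_1(z)f_2(w)\,d\mu^\hbar=\tr\hat f_1U^\dagger\hat f_2U,
\label{mu}
\end{equation}
converge on $C_c(\mathbb R^4)$ to a measure $\mu$. For each $z$, the position and momentum marginals in $w$ are the corresponding distributions of $U|z\rangle$, smoothed on the scale $\sqrt\hbar$. This state has bounded mean energy for bounded $z$, so no probability escapes to infinity. Thus $d\mu=dz\,\mu_z(dw)$, where the $\mu_z$ are probability measures, and
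\begin{equation}
\tr\hat fU^\dagger e^{ikq}U\to\int f(z)\varphi_z(k)\,dz,\qquad \varphi_z(k)=\int e^{ikq(w)}\mu_z(dw).
\label{char}
\end{equation}

Because $U$ commutes with $H$, we have $\tr H\hat f_1U^\dagger\hat f_2U=\tr\hat f_1U^\dagger\hat f_2HU$. In the limit this says that $\mu$ is supported on $H(w)=H(z)$. Likewise, $\tr[H,\hat f_1U^\dagger\hat f_2U]=0$ gives $\int(\{f_1,H\}f_2+f_1\{f_2,H\})\,d\mu=0$, so that $\mu$ is invariant under $\Phi_s\times\Phi_s$. Hence, for each $s$ and almost every $z$,
\begin{equation}
\mu_z\{H(w)=H(z)\}=1,\qquad \mu_{\Phi_sz}=(\Phi_s)_*\mu_z.
\label{cov}
\end{equation}
These two properties are all we shall use. They allow for fractional revivals and for tunneling between wells.

By (\ref{char}), the Weyl symbols of $A$ and $B$ converge weakly in $L^2$ to $\theta^4\kappa^2\varphi_{z_+}(k)$ and $\theta^2\kappa^2\varphi_{z_-}(k)$. We now show that the integral $F$ of their product also converges to the corresponding limit:
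\begin{equation}
F(k)\to\int\gamma(z)^2\varphi_{z_+}(k)\overline{\varphi_{z_-}(k)}\,dz.
\label{fact}
\end{equation}
The reason is that $A$ and $B$ nearly commute with two different Hamiltonians, whose orbits cross transversally.

Fix $k$. Choose real $V_\pm\in C_c^\infty$ equal to $V(q\pm d/2)$ near $J$, and put $\tilde H_\pm=p^2/2+V_\pm$. Then
\begin{equation}
\|[\tilde H_+,A]\|_2+\|[\tilde H_-,B]\|_2\le C\hbar.
\label{comm}
\end{equation}
Indeed, the commutators of $\tilde H_\pm$ with $L$ and $N$ are $O(\hbar)$ in $\|\cdot\|_2$. In the remaining terms $\theta$ stands on both sides of $e_\pm$, so $\tilde H_\pm$ may be replaced by $H_\pm$. We then use $[H,e^{ikq}]=e^{ikq}(\hbar kp+\hbar^2k^2/2)$ and $U^\dagger p^2U\le2H$, together with the boundedness of $\|H_+^{1/2}L\|_2$ and $\|H_-^{1/2}N^\dagger\|_2$.

Let $\alpha(q,r)=\sqrt{2\pi}\,\hbar\,\langle q+\hbar r/2|A|q-\hbar r/2\rangle$, and define $\eta$ from $B$ in the same way. These Schwartz functions are the Fourier transforms in $p$ of the two symbols, so $F=\langle\alpha,\eta\rangle$ in $L^2(dq\,dr)$. The functions $\alpha$, $\eta$, $\partial_r\alpha$ and $\partial_r\eta$ are bounded in $L^2$. So, by (\ref{comm}), are
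\begin{equation}
f_+=(-\partial_q\partial_r+\delta_+)\alpha,\qquad f_-=(-\partial_q\partial_r+\delta_-)\eta,
\label{pde}
\end{equation}
where $\delta_\pm=\{V_\pm(q+\hbar r/2)-V_\pm(q-\hbar r/2)\}/\hbar$ and $|\delta_\pm|\le C|r|$.

The symbol of $B$ is supported in $p\in J'$, away from $p=0$. Hence $\partial_q\eta$ is the convolution in $r$ of $\partial_q\partial_r\eta=\delta_-\eta-f_-$ with a fixed Schwartz function, and
\begin{equation}
\|(1+|r|)^{-1}\partial_q\eta\|_{L^2}\le C.
\label{dq}
\end{equation}

On the support of $\alpha$, both $q\pm\hbar r/2$ lie in $J$, where $\Delta'\ne0$. There we can write $\delta_+-\delta_-=r/n(q,\hbar r)$, with a fixed real $n\in C_c^\infty(\mathbb R^2)$. Take a real $\zeta\in C_c^\infty$ equal to $1$ on $[-1,1]$, and for $R\ge1$ put
\begin{equation}
\chi=\{1-\zeta(r/R)\}\frac{n(q,\hbar r)}{r},\qquad |\chi|+|\partial_q\chi|+(1+|r|)|\partial_r\chi|\le\frac CR.
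\end{equation}
Using (\ref{pde}) and integrating by parts, we find
\begin{align}
\langle\alpha,\{1-\zeta(r/R)\}\eta\rangle
={}&\langle f_+,\chi\eta\rangle-\langle\chi\alpha,f_-\rangle\nonumber\\
&-\langle\partial_r\alpha,(\partial_q\chi)\eta\rangle+\langle(\partial_r\chi)\alpha,\partial_q\eta\rangle.
\end{align}
By (\ref{dq}) and the preceding bounds, every term on the right is at most $C/R$.

The remaining part, $\langle\alpha,\zeta(r/R)\eta\rangle$, involves only a fixed bounded region of the $(q,r)$ plane. There $\eta$ and both its first derivatives are bounded in $L^2$, so $\eta$ converges strongly by Rellich's theorem. We may therefore pass to the limit in this part. Letting $R\to\infty$ proves (\ref{fact}).

Insert (\ref{fact}) in (\ref{corr}). As $K\to\infty$, the quantity $|K^{-1}\int_0^Ke^{ikx}dk|^2$ tends to $1$ for $x=0$ and to $0$ otherwise. Dominated convergence gives
\begin{equation}
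\lim_{K\to\infty}\lim_{\hbar\to0}\|M_K\|_2^2=\int\gamma^2Q\,dz,\qquad
Q(z)=(\mu_{z_+}\otimes\mu_{z_-})\{q(w)=q(w')\}.
\label{Q}
\end{equation}
Thus $Q$ is the probability that independent particles launched from $z_+$ and $z_-$ arrive at exactly the same position. We next show that $Q=0$ almost everywhere.

Suppose not. The energies $E_\pm=H(z_\pm)$ have Poisson bracket $p\Delta'(q)$, which vanishes only on a null set. So there is a small region, which is a rectangle in the analytic coordinates $(E_+,E_-)$, in which $Q>0$ on a set of positive measure. Each segment $E_\pm=\text{const}$ of this rectangle is a piece of an orbit of $H_\pm$. Let $s_\pm(z)$ be the time of flight along it from the corresponding midline. These functions are analytic, and $\{s_\pm,E_\pm\}=1$.

By (\ref{cov}) and Fubini's theorem, almost everywhere in the rectangle
\begin{equation}
\mu_{z_\pm}=(\Phi_{s_\pm})_*\nu^\pm_{E_\pm},
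\end{equation}
where $\nu_E^\pm$ is a probability measure on the shell $H=E$ that depends measurably on $E$ alone. A shell has at most two points with a given position. Hence $Q>0$ requires an atom of $\mu_{z_+}$ and an atom of $\mu_{z_-}$ at the same position. The atoms of $\nu_E^\pm$ can be listed by countably many measurable functions of $E$. So there are measurable $w_\pm(E)$, with $H(w_\pm(E))=E$, for which
\begin{equation}
q\big(\Phi_{s_+}w_+(E_+)\big)=q\big(\Phi_{s_-}w_-(E_-)\big)
\label{meet}
\end{equation}
on a set $S$ of positive measure. The critical energies form a null set, and at any other energy the momentum vanishes only at isolated times. After removing a null set from $S$, both points in (\ref{meet}) therefore have nonzero momentum.

The functions $w_\pm$ can be made analytic. Almost every point of $S$ lies on a horizontal and a vertical slice of $S$ of positive length. By Fubini's theorem there are thus values $E_\pm^0$ such that the points $(E_+,E_-)\in S$ for which $(E_+,E_-^0)$ and $(E_+^0,E_-)$ are also in $S$ form a set of positive measure. At $(E_+,E_-^0)$ the right side of (\ref{meet}) is an analytic function $y(E_+)$, so
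\begin{equation}
w_+(E_+)=\Phi_{-s_+(E_+,E_-^0)}\Big(y,\pm\sqrt{2\{E_+-V(y)\}}\Big).
\end{equation}
For either sign, this is analytic on each of the countably many intervals where the radicand is positive. The same argument applies to $w_-$. For some choice of signs and intervals, (\ref{meet}) then holds with analytic $w_\pm$ on a set of positive measure, and hence identically on a smaller rectangle.

On that rectangle write $\Phi_{s_\pm}w_\pm(E_\pm)=(x,\pi_\pm)$. Hamilton's equations give
\begin{equation}
\frac{\partial(x,\pi_\pm)}{\partial(s_\pm,E_\pm)}=\pi_\pm\frac{\partial\pi_\pm}{\partial E_\pm}+V'(x)\frac{\partial x}{\partial E_\pm}=1,
\end{equation}
so $\{x,\pi_\pm\}=1$. Hence $\{x,\pi_+-\pi_-\}=0$, and locally $\pi_+-\pi_-$ is a function $G(x)$. With $\varpi=(\pi_++\pi_-)/2$, the pair $(x,\varpi)$ is canonical. Since $E_\pm=\pi_\pm^2/2+V(x)$, we have
\begin{equation}
\Delta(q)=G(x)\varpi,\qquad \bar H=\tfrac12\varpi^2+\tfrac18G(x)^2+V(x).
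\end{equation}

As $\Delta$ is not identically zero, we may shrink the region so that $G\ne0$. Put $\xi(x)=\int dx/G$. Then $\{\xi,\Delta\}=1$ and
\begin{equation}
\bar H=\tfrac12u(\xi)\Delta^2+v(\xi),\qquad u=\xi'(x)^2,\qquad v=V(x)+\frac1{8\xi'(x)^2}.
\label{uv}
\end{equation}
Evaluating $\{\{\bar H,\Delta\},\Delta\}$ in the coordinates $(\xi,\Delta)$, and again in $(q,p)$, gives
\begin{equation}
\tfrac12u''(\xi)\Delta^2+v''(\xi)=\Delta'(q)^2.
\end{equation}
The right side is locally a function of $\Delta$ alone, while $\xi$ and $\Delta$ are independent. Hence $v''$ and $u''=2\lambda$ are constants. It follows that $\Delta''=\lambda\Delta$ and $\xi''=\lambda\xi+\text{const}$, so $\Delta$ and $\xi$ extend to entire functions. By analytic continuation, (\ref{uv}) gives
\begin{equation}
8\xi'(x)^2\{v(\xi(x))-V(x)\}=1\qquad\text{for all real }x,
\label{last}
\end{equation}
where $v$ is a polynomial of degree at most two.

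In particular $\xi'$ has no real zero, which rules out $\lambda<0$. If $\lambda=0$, then $\xi'$ is affine with no zero and so is constant. In that case (\ref{last}) makes $V$ quadratic, contrary to assumption.

There remains $\lambda>0$, with $\xi'=c_1e^{\sqrt\lambda x}+c_2e^{-\sqrt\lambda x}$. If $c_1c_2=0$, then at one end of the line $\xi'\to0$ while $\xi$ stays bounded. By (\ref{last}), $V\to-\infty$ there, which is impossible. If $c_1c_2\ne0$, then $\xi'$ has complex zeros, all on one vertical line, and (\ref{last}) continues $V$ to a meromorphic function with poles exactly at these zeros. The poles of $V(q+d/2)$ and $V(q-d/2)$ lie on different vertical lines and cannot cancel, although their difference $\Delta$ is entire. This contradiction shows that $Q=0$ almost everywhere.

Now let $K\to\infty$ and then $\Lambda\to\infty$ in (\ref{reduce}). By (\ref{Q}), $\tr\Gamma X\to0$ on the subsequence chosen in (\ref{mu}), which does not depend on $\Gamma$. Thus $\sup_t\int|I|\,dq\to0$. Combining this with (\ref{denom}) and (\ref{osc}), we have proved that \emph{for every real-analytic confining $V$ and all $T,d>0$,}
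\begin{equation}
\lim_{\hbar\to0}\ \sup_{t}\,a(t)=
\begin{cases}
1,& V\text{ quadratic},\\
0,& \text{otherwise}.
\end{cases}
\label{second}
\end{equation}

The periodic revivals in (\ref{osc}) are therefore peculiar to the oscillator. Any fixed analytic anharmonicity, however weak, removes them in the classical limit, and no quantum recurrence restores them. This covers every confining polynomial of degree four or more, including double wells, at any separation $d$. It also covers analytic confining potentials without polynomial growth bounds. Equation (\ref{first}) further shows that periodic motion is not enough for full contrast, since it applies to anharmonic potentials designed to have perfect revivals of the state itself \cite{danner}. The limit in (\ref{second}) is equivalent to $m\to\infty$. For $V\propto q^{2j}$ with $j\ge2$, rescaling shows that it is also equivalent to $T\to\infty$ at a fixed ratio of $d$ to the thermal width.

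Since $A_0^{-1}=2+2\operatorname{Re}\int I\,dq$, the distribution $P^{(2)}$ in the anharmonic case differs from the mixture $(P_++P_-)/2$ by an amount that tends to zero in $L^1$, uniformly in time. This happens even though, by (\ref{denom}), the two components always overlap. The statement concerns fringes in coordinate space: the evolution is unitary, so it does not conflict with the objection \cite{gobert} that attenuation of this kind involves no loss of purity. Nonzero temperature is essential, because $a(t)=1$ identically for a pure state. Our argument is restricted to one dimension and does not give a rate of convergence in (\ref{second}).

\end{document}
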